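\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.125in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\abar}{\bar{\alpha}}
\newcommand{\bbar}{\bar{\beta}}
\newcommand{\cbar}{\bar{\gamma}}
\newcommand{\wb}{\bar{w}}
\newcommand{\db}{\partial_{\flat}}
\newcommand{\dbb}{\bar{\partial}_{\flat}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Solutions to the CR M\"obius equation]{A classification of the solutions to the CR M\"obius equation}
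\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete strictly pseudo-convex pseudo-hermitian manifolds, of any dimension, on which the CR M\"obius equation has a nonconstant CR-pluriharmonic solution. Each of them is a Hartogs hypersurface in a flat unitary bundle over a bordered Riemann surface, or is covered by a warped product of a Riemann surface and a Sasakian manifold. Only the first kind can be compact. It follows that two independent solutions force a complete manifold to be covered by a space form, and a compact one to be the standard sphere, whereas one solution does not. We also find the local normal form for any number of solutions.
\end{abstract}
\maketitle

\section{Introduction}
On a Riemannian manifold, the Schwarzian tensor of a function $\varphi$, defined by Osgood and Stowe \cite{OS}, vanishes exactly when the Hessian of $e^{-\varphi}$ is proportional to the metric. The metrics for which this equation has a nonconstant solution are known. Brinkmann \cite{BR} found their local form and Tashiro \cite{T65} classified the complete ones. In particular, a compact manifold with a nonconstant solution is conformal to the sphere.

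The CR version of this tensor is due to Son \cite{S}. Let $(M,\theta)$ be a connected strictly pseudo-convex pseudo-hermitian manifold of dimension $2n+1$. The \emph{CR Schwarzian tensor} $B_\theta(\varphi)$ of a real function $\varphi$ has the components
\begin{equation}
B_{\alpha\beta}=2\varphi_{\alpha\beta}-4\varphi_\alpha\varphi_\beta,\qquad
B_{\alpha\bbar}=\varphi_{\alpha\bbar}+\varphi_{\bbar\alpha}-\tfrac1n(\Delta_\flat\varphi)h_{\alpha\bbar},
\end{equation}
and $B_\theta(\varphi)=0$ is the \emph{CR M\"obius equation}. By a \emph{solution} we always mean a smooth CR-pluriharmonic solution. For $n\ge2$, pluriharmonicity follows from the equation, which then says that $\theta$ and $e^{2\varphi}\theta$ have the same torsion and the same traceless Ricci tensor. For $n=1$, pluriharmonicity is part of the definition of a M\"obius change of contact form in \cite{S}.

The first main result of \cite{S} is local. For $n\ge2$, the manifold is spherical near $p$ if and only if the equation is fully integrable at $p$ for some $\theta$, meaning that $\db\varphi|_p$ can be prescribed at will. The other two say that a compact manifold has only constant solutions if all its stability groups have dimension zero, or if its Ricci tensor is nonpositive. Wang \cite{Wang}, extending work of Jerison and Lee \cite{JL2}, showed that the sphere is the only compact torsion-free pseudo-Einstein manifold with a nonconstant solution.

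The purpose of this paper is to determine all pseudo-hermitian manifolds that carry a nonconstant solution, both locally and in the complete case, with no assumption on curvature, torsion or dimension. We write $d^c=\frac i2(\bar\partial-\partial)$. By a \emph{space form} we mean one of the quadrics
\begin{equation}\label{e:quadrics}
|z|^2+|w|^2-1=0,\qquad |z|^2-\Im w=0,\qquad |z|^2-|w|^2+1=0
\end{equation}
in $\C^n\times\C$, or its universal cover. The contact form is a positive constant multiple of $d^c$ of the left-hand side (cf.\ \cite{W}).

Full integrability supplies $n$ solutions with independent horizontal differentials. Our first theorem treats any number of them.

\begin{theorem}\label{thm:local}
Let $1\le m\le n$ and $p\in M$. There are solutions $\varphi_1,\dots,\varphi_m$ near $p$ with $\db\varphi_1\wedge\dots\wedge\db\varphi_m\ne0$ at $p$ if and only if a neighborhood of $p$ is isomorphic to a neighborhood of a point with $w=0$ in a hypersurface
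\begin{equation}\label{e:rigid}
\Im\tau=F(w)+K(z),\qquad \theta=Q\,d^c(F+K-\Im\tau).
\end{equation}
Here $(w,z,\tau)\in\C^m\times\C^{n-m}\times\C$, the function $K$ is an arbitrary strictly plurisubharmonic function, and $F$ and $Q$ are as follows.
\begin{enumerate}[(i)]
\item If $m=1$, then $F$ is any function with $F_{w\wb}>0$, and $Q=F_{w\wb}^{-1/2}$.
\item If $m\ge2$, then $F=c^{-1}\log(1+c|w|^2)$ and $Q=(1+c|w|^2)|\ell(w)|^{-2}$, where $c\in\R$ and $\ell$ is a holomorphic polynomial of degree at most one with $\ell(0)\ne0$. For $c=0$ we read $F=|w|^2$.
\end{enumerate}
\end{theorem}

When $m=n\ge2$ the function $K$ is absent, and we recover the sphericity theorem of \cite{S}. When $m<n$ the hypersurface is in general not spherical. Indeed, its Chern--Moser tensor is the Bochner tensor of a K\"ahler product \cite{W}, and this vanishes only when both factors have constant holomorphic sectional curvature \cite{TL}.

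We now turn to the global problem. We call $(M,\theta)$ \emph{complete} if its Carnot--Carath\'eodory distance is complete. This holds when the Webster metric is complete, and so when $M$ is compact.

There are two families of models. Let $\Sigma$ be a connected Riemann surface, possibly with smooth boundary. Let $\varphi$ be a harmonic function on $\Sigma$ which is smooth and free of critical points up to the boundary. Locally $\varphi=-\log|w|$, where $w$ is a holomorphic coordinate that is unique up to a constant factor of modulus one.

\smallskip
\emph{Hartogs hypersurfaces.} Suppose that $\partial\Sigma\neq\emptyset$. Let $E\to\Sigma$ be a flat unitary vector bundle of rank $n$, and let $\rho\ge0$ be a smooth function on $\Sigma$ that vanishes exactly on $\partial\Sigma$. Assume that $J:=|\rho_w|^2-\rho\rho_{w\wb}$ is positive on $\Sigma$. We put
\begin{equation}\label{e:hartogs}
M=\{z\in E : |z|^2=\rho\},\qquad \theta=J^{-1/2}\,d^c(|z|^2-\rho).
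\end{equation}

\emph{Warped products.} Suppose that $\Sigma$ is simply connected and has no boundary. Let $F$ be a real function on $\Sigma$ with $F_{w\wb}>0$. Let $(S,\eta_S)$ be a Sasakian manifold of dimension $2n-1$ with Reeb field $T_S$; for $n=1$ this is just a curve with a nowhere vanishing $1$-form. We put
\begin{equation}\label{e:warped}
\begin{gathered}
M=\Sigma\times S,\qquad T^{1,0}M=T^{1,0}S\oplus\C\bigl(\partial_w+\tfrac i2F_wT_S\bigr),\\
\theta=F_{w\wb}^{-1/2}\,(d^cF+\eta_S).
\end{gathered}
\end{equation}

In both families we regard $\varphi$ as a function on $M$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M,\theta)$ be complete and let $\varphi$ be a nonconstant solution.
\begin{enumerate}[(i)]
\item If $\db\varphi$ has a zero, as it does when $M$ is compact, then $(M,\theta,\varphi)$ is isomorphic to a Hartogs hypersurface, after a constant has been added to $\varphi$.
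\item If $\db\varphi$ has no zero, then the universal cover of $(M,\theta,\varphi)$ is isomorphic to a warped product.
\end{enumerate}
Conversely, $\varphi$ is a solution on every Hartogs hypersurface and on every warped product.
\end{theorem}

Proposition~\ref{prop:complete} says which models are complete. The compact manifolds with a nonconstant solution are thus exactly the Hartogs hypersurfaces over compact bordered Riemann surfaces. They depend on an arbitrary function $\rho$ and include nonspherical ellipsoids (Example~\ref{ex:ellipsoid}). So the literal CR analogue of Tashiro's theorem for compact manifolds is false in every dimension.

Rigidity returns with a second solution. Write two solutions locally as $\varphi_j=-\log|G^j|$, where $G^1,G^2$ are CR functions. We call them \emph{independent} if $1,G^1,G^2$ are linearly independent over $\C$. This is the case whenever $\db\varphi_1\wedge\db\varphi_2\not\equiv0$.

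\begin{theorem}\label{thm:two}
If a complete pseudo-hermitian manifold has two independent solutions, then its universal cover is a space form. If it is compact, then it is the sphere with a constant multiple of the standard contact form.
\end{theorem}

On a complete manifold, the $n$ solutions required in \cite{S} can therefore be replaced by two, for every $n\ge1$. By Theorem~\ref{thm:main}, one solution is not enough. By Theorem~\ref{thm:local}, completeness cannot be dropped when $n\geq3$. Theorem~\ref{thm:two} also describes all solutions: unless $M$ is covered by a space form, every solution is obtained from a nonconstant one $-\log|G|$ as $-\log|aG+b|$, with $a,b\in\C$.

Our last theorem lists consequences of the classification for compact manifolds.

\begin{theorem}\label{thm:compact}
Let $(M,\theta)$ be compact and suppose that it has a nonconstant solution.
\begin{enumerate}[(i)]
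\item $M$ is diffeomorphic to $\Sph^{2n+1}$ or to a connected sum of copies of $\Sph^1\times\Sph^{2n}$. All these manifolds occur.
\item The stability group of some point contains $U(n)$.
\item The Webster Ricci tensor is positive definite on a nonempty open set.
\item If the torsion vanishes, then $(M,\theta)$ is the sphere with a constant multiple of the standard contact form.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) strengthen Theorems 1.2 and 1.3 of \cite{S}. For instance, nonpositive scalar curvature already excludes nonconstant solutions, although a negative CR Yamabe constant does not (Example~\ref{ex:yamabe}). Part (iv) removes the pseudo-Einstein hypothesis from the result of Wang quoted above.

We close the introduction with the origin of the ideas that we borrow. The linearization by $G=e^{-\varphi-i\psi}$ comes from \cite{JL2} and is used in \cite{Wang,S}. Related Hessian equations occur in the CR Obata theorems of Ivanov and Vassilev \cite{IV} and of Li and Wang \cite{LW}; there the function is an eigenfunction and the manifold turns out to be the sphere. The algebraic constraint \eqref{e:Asym} on the torsion is used in those papers and in \cite[Lemma 4.4]{S}. For $m=1$, the vector field $X$ of Section~3 is, up to a constant factor, that of \cite[Lemma 5.1]{S}. The hypersurfaces in Theorem~\ref{thm:local}(i) with $K=|z|^2$ appear in \cite[Example 7.2]{S}. The curvature computation in Section~4 is the K\"ahler version of Beltrami's theorem \cite{T57}. The lifting argument in Section~5 is modeled on Hermann's \cite{H}, and shrinking level sets to a critical point is familiar from the Riemannian case \cite{T65}.

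\section{Preliminaries}
Our conventions are those of Lee \cite{L}. Manifolds are connected and all objects are smooth. We write $H=\ker\theta$, denote the Reeb field by $T$, and use an admissible coframe with $d\theta=ih_{\alpha\bbar}\theta^\alpha\wedge\theta^{\bbar}$ and dual frame $Z_\alpha$. Indices on a function denote Tanaka--Webster derivatives, the index $0$ standing for $T$. We put $|\db u|^2=h^{\alpha\bbar}u_\alpha\overline{u_\beta}$. We shall need the following commutation relations from \cite[Section 2]{L}:
\begin{align}
u_{\alpha\bbar}-u_{\bbar\alpha}&=iu_0h_{\alpha\bbar},\qquad u_{0\alpha}-u_{\alpha0}=A_{\alpha\beta}u^\beta,\label{e:c1}\\
u_{\alpha\beta\gamma}-u_{\alpha\gamma\beta}&=iA_{\alpha\gamma}u_\beta-iA_{\alpha\beta}u_\gamma,\label{e:c2}\\
u_{\alpha\beta\cbar}-u_{\alpha\cbar\beta}&=iu_{\alpha0}h_{\beta\cbar}+R_\alpha{}^\delta{}_{\beta\cbar}u_\delta,\label{e:c3}\\
u_{\alpha0\beta}-u_{\alpha\beta0}&=u_\alpha{}^\gamma A_{\gamma\beta}-u_\gamma A_{\alpha\beta;}{}^\gamma.\label{e:c4}
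\end{align}
If $\hat\theta=e^q\theta$, then in the same frame $Z_\alpha$ one has \cite{L86,L}
\begin{align}
\hat\nabla_\beta\hat\nabla_\alpha u&=u_{\alpha\beta}-q_\alpha u_\beta-q_\beta u_\alpha,\label{e:t1}\\
\hat A_{\alpha\beta}&=A_{\alpha\beta}-ie^{q}(e^{-q})_{\alpha\beta},\label{e:t2}\\
\hat R_{\alpha\bbar}&=R_{\alpha\bbar}-\tfrac{n+2}2(q_{\alpha\bbar}+q_{\bbar\alpha})-\bigl(\tfrac12\Delta_\flat q+(n+1)|\db q|^2\bigr)h_{\alpha\bbar},\label{e:t3}
\end{align}
where $\Delta_\flat q=2\Re q_\gamma{}^\gamma$.

A contact form $\eta$ is \emph{Sasakian} if its torsion vanishes, that is, if its Reeb flow preserves the CR structure. The local quotient by this flow is then a K\"ahler manifold with K\"ahler form $d\eta$. The Tanaka--Webster connection and its curvature project to those of the K\"ahler metric \cite{W}. If $\Psi$ is any local potential, so that $d\eta=i\partial\bar\partial\Psi$, then $\eta-d^c\Psi$ is closed. Writing this form as $\frac12d\Re\tau$ identifies the manifold locally with the hypersurface $\Im\tau=\Psi$, and $\eta$ with $d^c(\Psi-\Im\tau)$.

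A Riemann surface with nonempty smooth boundary is a closed domain in an open Riemann surface. Hence complex line bundles over it are trivial. Moreover, the equations $\bar\partial a=\omega$ and $i\partial\bar\partial v=\omega'$ can be solved on it smoothly up to the boundary, as they can on every open Riemann surface \cite[\S25]{F}.

By Chow's theorem, any two points of $M$ are joined by a horizontal curve. The Hopf--Rinow theorem for length spaces \cite[Theorem 2.5.28]{BBI} shows that closed bounded subsets of a complete $M$ are compact. Thus $M$ is complete if and only if every horizontal curve of finite length is relatively compact. Completeness passes to covering spaces.

\begin{lemma}\label{lem:flow}
On a complete $(M,\theta)$, every vector field that preserves $\theta$ and the CR structure is complete. If in addition the torsion vanishes, then the Webster metric is complete.
\end{lemma}
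\begin{proof}
Let $M'$ be the open set of points whose orbits are defined on $[-\epsilon,\epsilon]$, where $\epsilon$ is so small that $M'\neq\emptyset$. Let $\sigma\colon[0,1]\to M$ be horizontal with $\sigma([0,1))\subset M'$. The flow preserves lengths. So the orbit segments through $\sigma(s)$, $s<1$, stay at bounded distance from the one through $\sigma(0)$, and hence in a compact set. Therefore $\sigma(1)\in M'$. It follows that $M'=M$, and the vector field is complete.

If the torsion vanishes, this applies to $T$. Let $\sigma$ have finite Webster length, and move $\sigma(s)$ by the Reeb flow for the bounded time $-\int_0^s\theta(\dot\sigma)$. The resulting curve is horizontal and has finite length. It is therefore relatively compact, and so is $\sigma$.
\end{proof}

\section{Elementary properties of affine CR functions}
If $\varphi$ is CR-pluriharmonic, then locally $\varphi=-\log|G|$ for a CR function $G=e^{-\varphi-i\psi}$, which is unique up to a constant factor of modulus one. The function $G$ exists globally when $M$ is simply connected. We have $B_{\alpha\bbar}=0$ and
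\begin{equation}
G_\alpha=-2G\varphi_\alpha,\qquad G_{\alpha\beta}=-GB_{\alpha\beta}.
\end{equation}

\begin{definition}
A CR function $G$ is \emph{affine} if $G_{\alpha\beta}=0$. A \emph{critical point} of $G$ is a zero of $\db G$.
\end{definition}

The solutions to the M\"obius equation are thus the functions that are locally $-\log|G|$ with $G$ affine and nowhere zero. The affine functions form a complex vector space, and it is useful to allow them to vanish.

\begin{lemma}\label{lem:basic}
An affine function $G$ satisfies
\begin{gather}
G_{\alpha\bbar}=iG_0h_{\alpha\bbar},\qquad G_{0\alpha}=G_{\alpha0}=\tfrac i{n+1}R_\alpha{}^\beta G_\beta,\qquad G_{0\abar}=A_{\abar}{}^\beta G_\beta,\label{e:prol}\\
A_{\alpha\beta}G_\gamma=A_{\alpha\gamma}G_\beta.\label{e:Asym}
\end{gather}
If $G$ is not constant, then $dG$ vanishes nowhere. If $1,G^1,G^2$ are linearly independent affine functions, then the torsion vanishes identically.
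\end{lemma}
\begin{proof}
The first and third identities in \eqref{e:prol}, and $G_{0\alpha}=G_{\alpha0}$, follow from \eqref{e:c1} and $G_{\abar}=0$. From \eqref{e:c3} we get
\[
0=iG_{0\beta}h_{\alpha\cbar}+iG_{0\alpha}h_{\beta\cbar}+R_\alpha{}^\delta{}_{\beta\cbar}G_\delta ,
\]
and contracting with $h^{\beta\cbar}$ completes \eqref{e:prol}. Equation \eqref{e:c2} gives \eqref{e:Asym}. By \eqref{e:prol}, the pair $(G_\alpha,G_0)$ satisfies a homogeneous linear ordinary differential equation along each horizontal curve. If it vanishes at one point, it therefore vanishes everywhere.

For the last assertion, fix $p\in M$. If $\db G^1$ and $\db G^2$ are independent at $p$, then \eqref{e:Asym} gives $A_{\alpha\beta}(p)=0$. Otherwise some nonconstant linear combination $G$ has a critical point at $p$, and $G_0(p)\ne0$. By \eqref{e:c4} and \eqref{e:prol},
\[
\tfrac i{n+1}R_\alpha{}^\gamma{}_{;\beta}G_\gamma=G_{\alpha0\beta}=iG_0A_{\alpha\beta}-G_\gamma A_{\alpha\beta;}{}^\gamma .
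\]
Evaluating at $p$, we again find $A_{\alpha\beta}(p)=0$.
\end{proof}

In particular, linear relations between affine functions propagate. So the independence of two solutions does not depend on the place where it is tested.

Given affine functions $G^1,\dots,G^m$, we define
\begin{equation}\label{e:X}
f^{jk}=h^{\alpha\bbar}G^j_\alpha\overline{G^k_\beta},\qquad Q=\det(f^{jk}),\qquad X=QT+iQ^\alpha Z_\alpha-iQ^{\abar}Z_{\abar}.
\end{equation}

\begin{lemma}\label{lem:sasaki}
On the set where $Q>0$, the contact form $\eta=\theta/Q$ is Sasakian with Reeb field $X$. Moreover, $XQ=0$, $XG^j=0$, and $\db Q$ lies in the span of the $\db G^j$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:basic} and the Hermitian symmetry of the Ricci tensor give
\begin{equation}\label{e:fder}
f^{jk}_0=0,\qquad f^{jk}_{\bbar}=iG^j_0\overline{G^k_\beta},\qquad f^{jk}_{\bbar\cbar}=iA_{\cbar}{}^\delta G^j_\delta\overline{G^k_\beta}=iA_{\bbar\cbar}f^{jk},
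\end{equation}
where the last equality uses \eqref{e:Asym}. Every linear combination of the matrices $(f^{jk}_{\bbar})$ has rank at most one, and the determinant is affine along lines in such directions. Hence $Q_{\bbar\cbar}=imA_{\bbar\cbar}Q$. If $m\ge2$, the torsion vanishes by Lemma~\ref{lem:basic}. So in all cases $Q_{\alpha\beta}=-iA_{\alpha\beta}Q$, and $\eta$ is Sasakian by \eqref{e:t2}.

Since $Q_0=0$, we have $XQ=0$ and $X\lrcorner\,d\theta=-dQ$. Together with $\theta(X)=Q$, this shows that $X$ is the Reeb field of $\eta$. If $(f_{kj})$ is the inverse matrix of $(f^{jk})$, then
\[
Q_{\bbar}=iQ\sum_{j,k}f_{kj}G^j_0\overline{G^k_\beta}.
\]
This proves the assertion about $\db Q$. It also gives
\[
XG^l=QG^l_0-Q\sum_{j,k} f^{lk}f_{kj}G^j_0=0.\qedhere
\]
\end{proof}

\section{Local normal form; Proof of Theorem~\ref{thm:local}}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $G^1,\dots,G^m$ be affine with independent horizontal differentials at $p$, and put $q=\log Q$. By Lemma~\ref{lem:sasaki}, the functions $G^j$ and $q$ descend to the local K\"ahler quotient $N$ of $\eta$, where the $G^j$ are holomorphic. Since $\theta=e^q\eta$, formula \eqref{e:t1} shows that
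\begin{equation}\label{e:hess}
\nabla^N dG^j=\partial q\otimes dG^j+dG^j\otimes\partial q .
\end{equation}
The form $\partial q$ lies in the span of the $dG^j$, so this span is parallel. By the local de Rham theorem, $N$ is a K\"ahler product $N_1\times N_2$, where the $G^j$ are coordinates on $N_1$ and $q$ is a function on $N_1$. Choosing any potentials $F$ on $N_1$ and $K$ on $N_2$, we obtain \eqref{e:rigid}. In the coordinates $G^j$, the metric $g_{j\bar k}$ of $N_1$ has inverse $Qf^{jk}$, and \eqref{e:hess} reads
\begin{equation}\label{e:christoffel}
\Gamma_{jk}^l=-q_j\delta_k^l-q_k\delta_j^l .
\end{equation}
Conversely, if \eqref{e:christoffel} holds in some holomorphic coordinates on $N_1$, then these coordinates are affine for $e^q\eta$.

Let $m=1$ and $w=G^1-G^1(p)$. Then $1/F_{w\wb}=Q^2$, which proves the necessity of (i). Conversely, the Christoffel symbol is $(\log F_{w\wb})_w$, so \eqref{e:christoffel} holds when $Q=F_{w\wb}^{-1/2}$. Thus $w$ is affine and $-\log|1+w|$ is a solution.

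Now let $m\ge2$. We first prove sufficiency. The metric with potential $c^{-1}\log(1+c|w|^2)$ satisfies \eqref{e:christoffel} in the coordinates $w^j$, with $q=\log(1+c|w|^2)$. So the $w^j$ are affine for $\theta_c=(1+c|w|^2)\eta$, and $\theta_c$ is torsion-free by Lemma~\ref{lem:basic}. If $G$ and $\ell$ are affine for $\theta_c$, then \eqref{e:t1} gives, for $\hat\theta=|\ell|^{-2}\theta_c$,
\[
\hat\nabla_\beta\hat\nabla_\alpha(G/\ell)=\ell^{-1}G_{\alpha\beta}-\ell^{-2}G\ell_{\alpha\beta}=0 .
\]
Hence the functions $-\log|1+w^j/\ell|$ are the required solutions.

For necessity, we compute from \eqref{e:christoffel} the curvature of $N_1$:
\[
R_j{}^l{}_{k\bar s}=-\partial_{\bar s}\Gamma^l_{jk}=q_{j\bar s}\delta^l_k+q_{k\bar s}\delta^l_j .
\]
Contracting $j$ with $l$ gives the Ricci tensor $(m+1)q_{k\bar s}$. Contracting $k$ with $\bar s$ gives it as $q_{j\bar l}+q_k{}^kg_{j\bar l}$. Therefore $q_{j\bar k}=cg_{j\bar k}$ for a real function $c$. Both sides define closed forms and $m\ge2$, so $c$ is constant. Thus $N_1$ has constant holomorphic sectional curvature. There are then holomorphic coordinates $w$ centered at $p$ in which we may take $F=c^{-1}\log(1+c|w|^2)$.

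The function $q-\log(1+c|w|^2)$ is pluriharmonic. So $\theta=|\ell|^{-2}\theta_c$, with $\ell(w)$ holomorphic and nonvanishing. Both $\theta$ and $\theta_c$ are torsion-free. Hence \eqref{e:t2} gives, with respect to $\theta_c$,
\[
0=(|\ell|^2)_{\alpha\beta}=\bar\ell\,\sum_{j,k}\frac{\partial^2\ell}{\partial w^j\partial w^k}\,w^j_\alpha w^k_\beta .
\]
It follows that $\ell$ has degree at most one.
\end{proof}

For $m=1$, the hypersurface \eqref{e:rigid} is the warped product \eqref{e:warped} whose factor $S$ is the hypersurface $\Im\tau=K$. Every Sasakian manifold is locally of this form, so $w$ is affine on every warped product.

On a Hartogs hypersurface, trivialize $E$ locally by a parallel unitary frame. Where $z\ne0$, put $y=z/|z|$ and $F=-\log\rho$. Then
\begin{equation}\label{e:polar}
\rho^{-1}d^c(|z|^2-\rho)=d^cF+\eta_S,\qquad F_{w\wb}=J/\rho^2,
\end{equation}
where $\eta_S=d^c|y|^2$ is the standard form on $\Sph^{2n-1}$. Moreover, $z=e^{-F/2}y$ is CR for the structure \eqref{e:warped}. So this part of the hypersurface is locally a warped product with $S=\Sph^{2n-1}$. At points with $z=0$, the hypersurface is smooth because $J=|\rho_w|^2>0$. It is strictly pseudo-convex there because $H=\ker dw$. By continuity, $w$ is affine everywhere. This proves the converse part of Theorem~\ref{thm:main}.

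\section{Complete manifolds and Proof of Theorem~\ref{thm:main}}
Let $G$ be a nonconstant affine function. Let $C$ be its set of critical points, and put $M^\circ=M\setminus C$ and $f=|\db G|^2$. We define $X$ by \eqref{e:X} with $Q=f$, and put $\eta=\theta/f$ on $M^\circ$. The components of the level sets of $G$ in $M^\circ$ will be called \emph{leaves}.

Recall that $G_0\ne0$ on $C$. In the next lemma we replace $G$ by $(G-G(p))/G_0(p)$. This does not change $C$ or the leaves.

\begin{lemma}\label{lem:fold}
Let $p\in C$, with $G(p)=0$ and $G_0(p)=1$, and fix a unitary frame near $p$. In any coordinates $(t,x)\in\R\times\C^n$ centered at $p$ with $dt=\theta$ and $dx^\alpha=\theta^\alpha$ at $p$, we have
\begin{equation}\label{e:linear}
G_\alpha=i\bar x^\alpha+O(2),\qquad X=i\sum_\alpha\Bigl(x^\alpha\frac\partial{\partial x^\alpha}-\bar x^\alpha\frac\partial{\partial\bar x^\alpha}\Bigr)+O(2).
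\end{equation}
Such coordinates can be chosen on a set $U=\{|t|<\epsilon,\ |x|<\epsilon\}$ so that $C\cap U=\{x=0\}$ and
\begin{equation}\label{e:fold}
G=t+i\bigl(\kappa(t)+\tfrac12|x|^2\bigr)
\end{equation}
for a real function $\kappa$. In particular, $C$ is a smooth curve, and the leaves that meet $U$ are the spheres on which $t$ and $|x|$ are constant.
\end{lemma}
\begin{proof}
By \eqref{e:prol}, $dG_\alpha=i\theta^{\abar}$ at $p$. Since $f^\alpha=iG_0\overline{G_\alpha}$ by \eqref{e:fder}, we obtain \eqref{e:linear}.

Start with the coordinates $t=\Re G$ and $x^\alpha=i\overline{G_\alpha}$, in which $C=\{x=0\}$. On $C$ we have $dG=G_0\theta$, so $d\Im G$ is a multiple of $dt$ there. Thus $x=0$ is a critical point of $\Im G(t,\cdot)$ for each $t$. At $p$, the Hessian of $\Im G$ on $V+\bar V\in H_p$ is $\Im(G_{\alpha\bbar}V^\alpha\overline{V^\beta})=|V|^2$. The Morse lemma with parameters now gives \eqref{e:fold}, without changing the differentials of the coordinates at $p$.
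\end{proof}

By Section~4, $M^\circ$ is locally a warped product with $G=w$, $f=F_{w\wb}^{-1/2}$ and $X=T_S$. So $f$ is constant on each leaf, and $\eta$ makes each leaf a Sasakian manifold with Reeb field $X$. As $M^\circ$ is dense, $X$ preserves $\theta$ and the CR structure on all of $M$.

Let $D$ be the orthogonal complement of $H\cap\ker dG$ in $H$, on $M^\circ$. Locally it is spanned by the real and imaginary parts of $\partial_w+\frac i2F_wX$. The map $dG\colon D\to\C$ is an isomorphism, and the Levi metric on $D$ is $2|dG|^2/f$. In the local model, transport along $D$ over a path $\sigma$ in the $w$-plane is the Reeb flow of $S$ for the time $-\int_\sigma d^cF$. It therefore preserves the Sasakian structures of the leaves.

\smallskip
\emph{Up to and including Proposition~\ref{prop:hartogs}, we assume that $M$ is simply connected, and that it is either complete or equal to the neighborhood $U$ of Lemma~\ref{lem:fold}.} We do not assume that $G$ is free of zeros. The formulas \eqref{e:hartogs} and \eqref{e:warped} make sense for any holomorphic immersion $w\colon\Sigma\to\C$.

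\begin{lemma}\label{lem:product}
$(M^\circ,\theta)$ is isomorphic to a warped product $\Sigma^\circ\times S$ with $G=w$. Here $\Sigma^\circ$ is simply connected and $w\colon\Sigma^\circ\to\C$ is a holomorphic immersion.
\end{lemma}
\begin{proof}
Let $L$ be a leaf and let $\sigma\colon[0,1]\to\C$ be a path starting at $G(L)$. We claim that if $\sigma$ has a lift tangent to $D$ from one point of $L$, then it has one from every point of $L$.

If $M=U$, this holds because $G$ is a proper submersion from $M^\circ$ onto its image. Let $M$ be complete, and let $L'$ be a component of the open set of points of $L$ from which $\sigma$ lifts. Denote the lift from $p$ by $\sigma_p$. For fixed $s$, the points $\sigma_p(s)$ with $p\in L'$ form a connected subset of a level set of $G$, and so lie in one leaf. Hence $f(\sigma_p(s))$ does not depend on $p\in L'$. These lifts therefore have the same length, and they lie in a set $\{f\ge\delta\}$ with $\delta>0$.

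Let $p'\in L$ be a limit of points $p_j\in L'$. By completeness, all the $\sigma_{p_j}$ lie in one compact subset of $M^\circ$. The maximal lift from $p'$ stays in this set, so it is defined on $[0,1]$. Thus $L'$ is closed in $L$, which proves the claim.

Applying the claim to the reversed path as well, we see that transport along $\sigma$ is an isomorphism of $L$ onto another leaf. Choose a disc $\Delta$ centered at $G(L)$ whose radii lift from one point of $L$. Radial transport is then a diffeomorphism of $\Delta\times L$ onto an open union of leaves. Two such tubes over the same disc, around different leaves, are disjoint by uniqueness of lifts. So the space of leaves is a Hausdorff surface $\Sigma^\circ$, and the projection $\pi\colon M^\circ\to\Sigma^\circ$ is a fiber bundle. The function $G$ descends to an immersion $w$, which gives $\Sigma^\circ$ a complex structure. By the claim, every path in $\Sigma^\circ$ lifts along $D$ from any point of the initial fiber.

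The fibers are connected, so $\pi_1(M^\circ)\to\pi_1(\Sigma^\circ)$ is onto. Since $C$ has codimension $2n$, the group $\pi_1(M^\circ)$ is trivial if $n\ge2$. If $n=1$, it is normally generated by the meridians of $C$, and these are leaves by Lemma~\ref{lem:fold}. In both cases $\Sigma^\circ$ is simply connected.

The surface $\Sigma^\circ$ is not compact, because it is immersed in $\C$. We can thus solve $F_{w\wb}=f^{-2}$ globally and use this $F$ in all the local models. In each of them, the distribution
\[
D'=\{Y+d^cF(\pi_*Y)X : Y\in D\}
\]
is the tangent bundle of the first factor. So $D'$ is integrable. The field $X$ is complete, by Lemma~\ref{lem:flow} or, if $M=U$, because the leaves are compact. Moving a lift along $D$ by the flow of $X$ for the time $\int d^cF$ produces a lift along $D'$. Thus $D'$ is a flat connection with complete lifts over a simply connected base. It gives a trivialization $M^\circ\cong\Sigma^\circ\times S$ that agrees with the local models.
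\end{proof}

If $C\neq\emptyset$, we multiply $G$ by a positive constant so that $|G_0|=1$ at one point of $C$.

\begin{lemma}\label{lem:round}
If $C\ne\emptyset$, then $S$ is isomorphic to the standard sphere $(\Sph^{2n-1},d^c|y|^2)$, and $|G_0|=1$ on $C$.
\end{lemma}
\begin{proof}
Let $p\in C$ and $|G_0(p)|=1$. The normalization in Lemma~\ref{lem:fold} then leaves $f$ and $X$ unchanged. Pull back the Sasakian structure of the leaf $\{t=0,\ |x|=r\}$ to $\Sph^{2n-1}$ by $y\mapsto(0,ry)$. The $(1,0)$-vectors of this leaf are the $V^\alpha Z_\alpha$ with $V^\alpha G_\alpha=0$, and its Reeb field is $X$.

Let $r\to0$. By \eqref{e:linear}, the pulled-back CR structures converge in $C^\infty$ to the one defined by $\sum V^\alpha\bar y^\alpha=0$, and the Reeb fields converge to the generator of $y\mapsto e^{is}y$. A contact form is determined by its kernel and its Reeb field. So the Sasakian structures converge in $C^\infty$ to the standard one. By Lemma~\ref{lem:product}, they are all isomorphic to $S$.

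If $n=1$, it follows that $\int_S\eta_S=2\pi$, as required. If $n\ge2$, the number
\[
\max_S|R_{\alpha\bbar\gamma\bar\delta}-h_{\alpha\bbar}h_{\gamma\bar\delta}-h_{\alpha\bar\delta}h_{\gamma\bbar}|
\]
is an isomorphism invariant. It is zero for the standard sphere, and hence for $S$. Complete simply connected Sasakian manifolds of the same dimension and the same constant holomorphic sectional curvature are isomorphic \cite{Tanno}. So $S$ is the standard sphere.

At any other point $p'\in C$, the same argument shows that $|G_0(p')|^2\eta_S$ is isomorphic to the standard form. Comparing the periods of the Reeb flows gives $|G_0(p')|=1$.
\end{proof}

It remains to extend this description smoothly across $C$. We do not assume that $M$ is locally embeddable, so the CR coordinates have to be constructed.

\begin{proposition}\label{prop:hartogs}
If $C\ne\emptyset$, then $(M,\theta)$ is isomorphic to a Hartogs hypersurface in $\Sigma\times\C^n$ with $G=w$. Here $\Sigma$ is simply connected and $w\colon\Sigma\to\C$ is a holomorphic immersion.
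\end{proposition}
\begin{proof}
\emph{Step 1: an action of $U(n)$.} The group $U(n)$ acts on $M^\circ=\Sigma^\circ\times\Sph^{2n-1}$ through the second factor. It preserves $\theta$, the CR structure and each leaf, and its center acts by the flow of $X$. Let it act trivially on $C$. By Lemma~\ref{lem:fold}, the extended action is continuous.

Since $C$ has codimension at least two, the Webster distance of $M^\circ$ is the restriction of that of $M$. So the action preserves distances. By the Myers--Steenrod theorems \cite{MS}, it is a smooth action by isometries. It preserves $\theta$ and the CR structure by continuity.

Let $p\in C$. An isometry fixing $p$ is determined by its differential, so the isotropy representation $U(n)\to U(T^{1,0}_pM)$ is injective. It is therefore an isomorphism. By \eqref{e:linear}, it is the identity on the center, and an automorphism of $U(n)$ with this property is inner. Linearizing the action at $p$, we obtain, for a suitable unitary frame, coordinates $(t,x)$ with $dt=\theta$ and $dx^\alpha=\theta^\alpha$ at $p$, in which $g\cdot(t,x)=(t,gx)$.

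\emph{Step 2: the orbit space.} Put $s=|x|^2$. Near $p$, smooth equivariant maps into $\C$ (with the trivial action), $\C^n$ and $\C^n\otimes\C^n$ have the respective forms
\begin{equation}\label{e:whitney}
a(t,s),\qquad a(t,s)\,x,\qquad a(t,s)\,x\otimes x,
\end{equation}
with $a$ smooth up to $s=0$. To see this, restrict to $x=re_1$ with $r\in\R$. The stabilizer $U(n-1)$ forces the value to be a multiple of $1$, $e_1$ or $e_1\otimes e_1$. The element $-I$ shows that the coefficient is even, odd or even in $r$, respectively. In the last case, $iI$ shows that it vanishes at $r=0$. Now apply Whitney's theorem that a smooth even function of $r$, depending on parameters, is a smooth function of $r^2$ \cite{Wh}.

Consequently, $\Sigma=M/U(n)$ is a smooth surface with boundary, with boundary charts $(t,s)$ and interior $\Sigma^\circ$. The function $G$ descends to a smooth function $w$ on $\Sigma$. At $p$ we have $w_t=G_0(p)$, and the Hessian computed in Lemma~\ref{lem:fold} gives $\Im(w_s/w_t)=\frac12$. So $w$ is an immersion up to the boundary, and it makes $\Sigma$ a bordered Riemann surface. We keep the notation $\pi\colon M\to\Sigma$ for the projection, which is proper.

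\emph{Step 3: the fiber coordinates.} The smooth equivariant maps from invariant open subsets of $M$ to $\C^n$ are the sections of a complex line bundle over $\Sigma$. Indeed, they are generated by the projection $y$ to $\Sph^{2n-1}$ over $\Sigma^\circ$, and by $x$ near a boundary point. Let $\zeta$ be a global generator. We claim that
\begin{equation}\label{e:dbar}
\dbb\zeta=b\,\zeta\,\dbb\bar G\qquad\text{for some } b\in C^\infty(\Sigma).
\end{equation}
For $a\in C^\infty(\Sigma)$ we have $\dbb a=a_{\wb}\,\dbb\bar G$. So it is enough to check \eqref{e:dbar} for local generators. For $y$ it holds with $b=\frac12F_{\wb}$, by \eqref{e:warped}. Near $p\in C$, the forms $\dbb\bar x^k$ are a frame of $(T^{0,1}M)^*$. Write
\[
\dbb x^j=\sum_k\mu^{jk}\,\dbb\bar x^k,\qquad \dbb\bar G=\sum_k\nu^k\,\dbb\bar x^k .
\]
The action is CR and fixes $G$, so $\mu(t,gx)=g\mu(t,x)g^{T}$ and $\nu(t,gx)=g\nu(t,x)$. By \eqref{e:whitney}, $\mu=\mu_0\,x\otimes x$ and $\nu=\nu_0\,x$, with $\mu_0$ and $\nu_0$ smooth on $\Sigma$. By \eqref{e:linear}, $\nu_0(p)\ne0$. Thus \eqref{e:dbar} holds for $x$ with $b=\mu_0/\nu_0$, and the claim is proved.

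Solve $a_{\wb}=-b$ on $\Sigma$. Then $z=e^a\zeta$ is a generator whose components are CR functions.

\emph{Step 4: the embedding.} The function $\rho=|z|^2$ is smooth on $\Sigma$ and positive on $\Sigma^\circ$. Near the boundary it is a positive multiple of $s$. The map $(\pi,z)$ is a CR bijection from $M$ onto the smooth hypersurface $|z|^2=\rho$ in $\Sigma\times\C^n$. It is an immersion, because $z$ is locally a nonvanishing multiple of $y$ or of $x$. Hence it is a CR diffeomorphism.

The field $X$ generates the rotations $z\mapsto e^{is}z$. The contact forms $\eta$ and $\rho^{-1}d^c(|z|^2-\rho)$ both take the value $1$ on $X$, so they are equal. By \eqref{e:polar}, $J>0$ on $\Sigma^\circ$, and
\[
f^2=|\db G|^2_\eta=\rho^2/J .
\]
Also $J=|\rho_w|^2>0$ on the boundary. Therefore $\theta=f\eta=J^{-1/2}d^c(|z|^2-\rho)$.
\end{proof}

Step 4 applies equally to $e^{-k}z$, for any holomorphic function $k$ on $\Sigma$ that is smooth up to the boundary. Since $\Sigma$ is simply connected, we may thus add to $\log\rho$ any harmonic function that is smooth up to the boundary.

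\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse was proved in Section~4. On the universal cover $\widetilde M$ we have $\varphi=-\log|G|$, with $G$ affine and nowhere zero. Part (ii) is Lemma~\ref{lem:product}.

For (i), add a constant to $\varphi$ so that $|G_0|=1$ on $C$. By Proposition~\ref{prop:hartogs}, $\widetilde M$ is a hypersurface $\{|z|^2=\rho\}\subset\Sigma\times\C^n$. Let $\Gamma$ be the group of deck transformations. Each $\gamma\in\Gamma$ satisfies $G\circ\gamma=\chi(\gamma)G$ with $|\chi(\gamma)|=1$. So $\gamma$ preserves $f$, $C$ and $D$, and it permutes the leaves. It induces a biholomorphism of $\Sigma$ with $w\circ\gamma=\chi(\gamma)w$.

The action of $\Gamma$ on $\Sigma$ is free. Indeed, if $\gamma$ fixes a point of $\Sigma$, then $\chi(\gamma)=1$ because $w\neq0$. Since $w$ is locally injective, $\gamma$ is then the identity on $\Sigma$. In particular it fixes the points of $C\cong\partial\Sigma$, so $\gamma=1$. The action is also properly discontinuous, because $\pi$ is proper. Hence $\Sigma/\Gamma$ is a bordered Riemann surface, and $\varphi$ descends to it.

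Each $\gamma$ maps leaves isomorphically onto leaves. In the variable $y=z/|z|$, it therefore acts by a unitary matrix that depends on the point of $\Sigma^\circ$. The line $[y]\in\C\mathbb P^{n-1}$ is constant along curves tangent to $D$, and $\gamma$ preserves $D$. So this matrix is a scalar function times a constant matrix $U_\gamma\in U(n)$. The map $U_\gamma^{-1}(z\circ\gamma)$ is then smooth, equivariant and CR. Thus
\[
z\circ\gamma=a_\gamma U_\gamma z,\qquad \rho\circ\gamma=|a_\gamma|^2\rho,
\]
where $a_\gamma$ is holomorphic and smooth up to the boundary. It has no zeros, because $\rho\circ\gamma$ is again a defining function.

It follows that $\partial\bar\partial\log\rho$ is $\Gamma$-invariant on $\Sigma^\circ$. Since $f$ is invariant and $\log(\rho/f)=\frac12\log J$ is smooth on $\Sigma$, the form $\partial\bar\partial\log(\rho/f)$ descends to a smooth form on $\Sigma/\Gamma$. Write it as $\partial\bar\partial v$, with $v$ real and smooth on $\Sigma/\Gamma$. Then $\log(\rho/f)-v$ is harmonic on $\Sigma$, so we may rescale $z$ to obtain $\rho=fe^v$.

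Now $\rho$ is invariant. So $|a_\gamma|=1$, and $a_\gamma$ is constant. Therefore $\Gamma$ acts on $z$ by a unitary representation, and $M$ is a Hartogs hypersurface in the flat bundle $(\Sigma\times\C^n)/\Gamma$.
\end{proof}

On both families of models we have $f=F_{w\wb}^{-1/2}$ over the interior of $\Sigma$, with $F=-\log\rho$ in the Hartogs case. Consider the condition
\begin{equation}\label{e:star}
\parbox{0.8\textwidth}{every curve in the interior of $\Sigma$ that has finite length in the metric $|dw|^2/f$ is relatively compact in $\Sigma$.}
\end{equation}

\begin{proposition}\label{prop:complete}
A Hartogs hypersurface is complete if and only if \eqref{e:star} holds. A warped product is complete if and only if \eqref{e:star} holds and the Webster metric of $S$ is complete.
\end{proposition}
\begin{proof}
Let $M$ be complete. Then $X$ is complete, so every curve in the interior of $\Sigma$ lifts along $D$. The lift has $\sqrt2$ times its length, and this gives \eqref{e:star}. In a warped product, horizontal curves in $S$ are horizontal in $M$. So the Webster metric of $S$ is complete by Lemma~\ref{lem:flow}; for $n=1$ this is just the completeness of $X$.

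Conversely, assume \eqref{e:star}. A horizontal curve of finite length in $M^\circ$ projects to a curve of finite length in a compact subset of $\Sigma$. In a warped product, $f$, $1/f$ and $d^cF$ are bounded on this subset, and $\eta_S=-d^cF$ along the curve. So the component of the curve in $S$ has finite Webster length, and the curve is relatively compact when $S$ is complete.

In a Hartogs hypersurface, the curve is relatively compact because $\pi$ is proper. It is enough to consider curves in $M^\circ$. Indeed, $C$ is one-dimensional, so a generic small contact isotopy moves any horizontal arc with endpoints in $M^\circ$ off $C$. The isotopy can be chosen to fix the endpoints and to change the length arbitrarily little. Hence every Cauchy sequence has a subsequence that is asymptotic to a sequence on a horizontal curve of finite length in $M^\circ$.
\end{proof}

\section{Manifolds with vanishing torsion and Proof of Theorem~\ref{thm:two}}
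\begin{proposition}\label{prop:tf}
Let $M$ be simply connected, and either complete or equal to the neighborhood $U$ of Lemma~\ref{lem:fold}. Let $G$ be a nonconstant affine function, and suppose that the torsion vanishes. Then there are $a,c\in\R$ and $b\in\C$ such that
\begin{equation}\label{e:P}
f=P(G),\qquad iG_0=aG+\bar b,\qquad\text{where } P(w)=a|w|^2+bw+\bar b\wb+c .
\end{equation}
\begin{enumerate}[(i)]
\item If $G$ has a critical point, then $M$ is locally isomorphic to one of the quadrics \eqref{e:quadrics}. If $M$ is complete, it is the universal cover of this quadric.
\item If $G$ has no critical point, then $P\ge0$ on $\C$ and $G(M)=\{P>0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:product}, $f$ is a function on $\Sigma^\circ$, and \eqref{e:fder} gives $iG_0=f_{\wb}$. By \eqref{e:prol}, $G_{0\abar}=0$. Hence $f_{\wb\wb}=0$, and $f_{ww}=0$ because $f$ is real. Then $f_{w\wb}$ is a real constant, and \eqref{e:P} follows.

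(i) Normalize $G$ so that $|G_0|=1$ on $C$, and apply Proposition~\ref{prop:hartogs}. The expression $|P_w|^2-PP_{w\wb}$ is the constant $|b|^2-ac$. Evaluating on $\partial\Sigma$, we see that this constant is $1$. Hence
\[
(-\log P)_{w\wb}=P^{-2}=f^{-2}=(-\log\rho)_{w\wb}.
\]
So we may rescale $z$ to obtain $\rho=P(w)$ and $J=1$. Then $(w,z)$ is a local isomorphism from $M$ to the quadric $|z|^2=P(w)$ with the form $d^c(|z|^2-P)$. After an affine change of coordinates, this is one of the quadrics \eqref{e:quadrics}, according as $a<0$, $a=0$ or $a>0$. If $M$ is complete, so is its Webster metric by Lemma~\ref{lem:flow}, and the local isomorphism is a covering.

(ii) Here $M$ is complete and is a warped product over $\Sigma=\Sigma^\circ$. By Proposition~\ref{prop:complete}, the metric $|dw|^2/f$ on $\Sigma$ is complete. The map $w$ is a local isometry into the connected set $\{P>0\}$ with the metric $|dw|^2/P$. So $w$ is onto, and the latter metric is complete. If $P$ took a negative value, it would vanish to first order along a circle or a line. This curve would lie at finite distance, which is a contradiction.
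\end{proof}

Part (i) yields a local characterization of space forms that is also valid in dimension three, where full integrability does not imply sphericity \cite[Example 7.2]{S}.

\begin{corollary}
Suppose that $1,G^1,G^2$ are linearly independent affine functions near $p$, and that $\db G^1\wedge\db G^2=0$ at $p$. Then $(M,\theta)$ is isomorphic near $p$ to an open subset of a space form. In particular, this holds if $n=1$ and there are two independent solutions near $p$.
\end{corollary}
\begin{proof}
The torsion vanishes by Lemma~\ref{lem:basic}, and a nonconstant linear combination of $G^1$ and $G^2$ has a critical point at $p$. Apply Proposition~\ref{prop:tf}(i) to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two} and of Theorem~\ref{thm:compact}(iv)]
On $\widetilde M$, two independent solutions give nowhere vanishing affine functions $G^1,G^2$ such that $1,G^1,G^2$ are linearly independent. By Lemma~\ref{lem:basic}, the torsion vanishes. Let $\mathcal V$ be the span of $G^1$ and $G^2$. In view of Proposition~\ref{prop:tf}(i), it suffices to find a nonzero element of $\mathcal V$ with a critical point.

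Suppose that there is none. Then Proposition~\ref{prop:tf}(ii) applies to every nonzero element of $\mathcal V$. Since $G^j$ omits the value $0$, its polynomial is nonnegative and vanishes at $0$. So this polynomial is $a_j|w|^2$, and $iG^j_0=a_jG^j$. Applying \eqref{e:P} to $G^1+G^2$ and using linear independence, we get $a_1=a_2=:a$.

Thus $iG_0=aG$ for all $G\in\mathcal V$. The polynomial of a nonzero $G\in\mathcal V$ is therefore $a|w|^2+c(G)$, with $c(G)\ge0$. For a fixed point $p$,
\[
c(G)=|\db G(p)|^2-a|G(p)|^2 .
\]
This is a positive semidefinite Hermitian form on $\mathcal V$. It vanishes on $G^1$ and on $G^2$, so it vanishes identically. Choose a nonzero $G\in\mathcal V$ with $G(p)=0$. Then $\db G(p)=0$, which is a contradiction. Hence $\widetilde M$ is a space form.

Finally, let $M$ be compact and torsion-free, with a nonconstant solution $\varphi$. The corresponding affine function $G$ on $\widetilde M$ has a critical point, and we normalize it as before. By the proof of Proposition~\ref{prop:tf}(i), $(w,z)$ is a covering of the quadric $|z|^2=P(w)$ by $\widetilde M$. Since $|w|$ is a constant multiple of $e^{-\varphi}$, it is bounded, and the quadric is a sphere. So $\widetilde M$ is this sphere and $\Sigma$ is a closed disc. We saw in the proof of Theorem~\ref{thm:main} that the deck group acts freely on $\Sigma$. By Brouwer's fixed point theorem, it is trivial.
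\end{proof}

\section{Compact manifolds; Proof of Theorem~\ref{thm:compact}}
\begin{proof}[Proof of Theorem~\ref{thm:compact}(i)--(iii)]
By Theorem~\ref{thm:main}, $M$ is a Hartogs hypersurface over a compact bordered surface $\Sigma$.

(i) Since $\Sigma$ retracts to a graph, $E$ is trivial as a smooth Hermitian bundle. The functions that are positive in the interior and vanish exactly to first order on $\partial\Sigma$ form a convex set. So the diffeomorphism type of $\{|z|^2=\rho\}$ does not depend on the choice of $\rho$ in this set. We choose $\rho$ so that $-\rho$ is a Morse function with one minimum, $k=b_1(\Sigma)$ saddles and no other critical point.

The function $|z|^2-\rho$ then has critical points of the same number and indices. Hence $\{|z|^2\le\rho\}$ is an orientable handlebody with one $0$-handle and $k$ $1$-handles. Its boundary is $\Sph^{2n+1}$ if $k=0$, and the connected sum of $k$ copies of $\Sph^1\times\Sph^{2n}$ otherwise. Every $k$ occurs by Example~\ref{ex:all}.

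(ii) Near a point of $\partial\Sigma$, trivialize $E$ by a parallel unitary frame. Then $U(n)$ acts on $z$, preserves $M$ and $\theta$, and fixes the points with $z=0$.

(iii) On $M^\circ$, the K\"ahler quotient of $\eta$ is locally the product of the metric $F_{w\wb}=f^{-2}$ and the Fubini--Study metric of $\C\mathbb P^{n-1}$. Its Ricci tensor has the component $2(\log f)_{w\wb}$ on the first factor, and is $n$ times the metric on the second. We apply \eqref{e:t3} to $\theta=e^q\eta$ with $q=\log f$. With respect to $\eta$,
\[
\tfrac12\Delta_\flat q+(n+1)|\db q|^2=ff_{w\wb}+n|f_w|^2 .
\]
We find that the Ricci tensor of $\theta$ has the eigenvalues
\begin{equation}
-(n+1)f_{w\wb}\qquad\text{and}\qquad \frac{n(1-|f_w|^2)}f-f_{w\wb},
\end{equation}
with multiplicities $1$ and $n-1$.

The function $f=\rho J^{-1/2}$ is positive in the interior of $\Sigma$ and zero on the boundary. The interior points where $|f_w|<1$ form an open neighborhood of the set where $f$ attains its maximum. If $f_{w\wb}\ge0$ held throughout this neighborhood, the strong maximum principle would make that set open, and $f$ would be constant. So there is an interior point where $|f_w|<1$ and $f_{w\wb}<0$. Both eigenvalues are positive near this point.
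\end{proof}

\section{Examples}
\begin{example}\label{ex:all}
Every compact bordered Riemann surface $\Sigma$ occurs in Theorem~\ref{thm:main}, with every flat unitary bundle. By the theorem of Gunning and Narasimhan \cite{GN}, an open Riemann surface containing $\Sigma$ has a holomorphic function without critical points. Let $\varphi$ be its real part, and let $\rho$ solve $\rho_{w\wb}=-1$ with zero boundary values. Then $\rho>0$ in the interior, and $d\rho\ne0$ on the boundary by Hopf's lemma. Hence $J=|\rho_w|^2+\rho>0$.
\end{example}

\begin{example}\label{ex:ellipsoid}
For $0<a<1$, consider the ellipsoid in $\C^{n+1}$ defined by
\[
r:=|z|^2+|w|^2+a\Re w^2-1=0,\qquad \theta=\bigl(1+a^2|w|^2+a\Re w^2\bigr)^{-1/2}d^cr .
\]
This is \eqref{e:hartogs} with $\rho=1-|w|^2-a\Re w^2$. So $-\log|w-b|$ is a solution for every $b$ outside the closed ellipse $\{\rho\ge0\}$. By Webster's classification of ellipsoids \cite{W77}, this hypersurface is not CR equivalent to the sphere.
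\end{example}

\begin{example}\label{ex:yamabe}
A compact manifold with a nonconstant solution can have negative CR Yamabe constant. Let $\Sigma$ be the closed unit disc, let $\varphi=-\log|w-2|$, and let $\rho=(1-|w|^2)e^{-v}$ with $v$ smooth and subharmonic. Then $F_{w\wb}=(1-|w|^2)^{-2}+v_{w\wb}$. Given $k>0$, we can choose $v$ so that $F_{w\wb}=e^\mu$ on $\{|w|\le\frac12\}$, where $\mu=3+\sin(k\Re w)$.

The Yamabe energy \cite{JL1} is conformally invariant, so on functions supported in $M^\circ$ we may compute it with $\eta$. For a real function $u(w)$ supported in $\{|w|<\frac12\}$, it is a fixed positive multiple of
\[
\int\bigl(b_n|u_w|^2-\mu_{w\wb}u^2+n(n-1)e^\mu u^2\bigr)\,dA,
\]
where $b_n>0$ depends only on $n$. Take $u=\chi(w)\bigl(1-\epsilon\sin(k\Re w)\bigr)$ with a fixed cutoff function $\chi$. As $k\to\infty$, the integral divided by $k^2$ tends to $\frac18(b_n\epsilon^2-2\epsilon)\int\chi^2\,dA$. This is negative for small $\epsilon>0$.
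\end{example}

\begin{example}
In dimension three, our results concern CR-pluriharmonic solutions, and this restriction cannot be removed. On the standard sphere $\Sph^3\subset\C^2$, the function $u=1+|z|^2$ satisfies $u_{11}=0$, because $z$ is affine. So $\varphi=-\frac12\log u$ satisfies $B_\theta(\varphi)=0$. This function descends to $\R\mathbb P^3$, which is not among the manifolds in Theorem~\ref{thm:compact}(i).
\end{example}

\end{document}
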